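\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of non-left-orderability for chainmail surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nie proved that alternating surgeries on flat fully augmented chainmail links have non-left-orderable fundamental groups. We give a short proof of this theorem and of the order detection theorem behind it. The argument is a maximum principle on the underlying planar graph.
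\end{abstract}

\section{Introduction}

\subsection{Background on the L-space conjecture}

A rational homology $3$-sphere $Y$ is an L-space when $\widehat{HF}(Y)$ has the least possible rank, namely $|H_1(Y;\mathbb Z)|$. A nontrivial group is left-orderable when it carries a total order preserved by left multiplication; by convention, the trivial group is not left-orderable. Boyer, Gordon and Watson \cite{BGW} conjectured that an irreducible rational homology sphere is an L-space exactly when its fundamental group is not left-orderable.

The conjecture holds for graph manifolds \cite{BC17,HRRW}. The treatment of orders in that case rests on order detection, which records how an order behaves on a boundary torus. This notion was developed further by Boyer and Clay \cite{BC22}, and Clay and Lu \cite{CL} used it to obstruct left orders for surgeries on a family of two-component links.

The conjecture also holds for double branched covers of non-split alternating links \cite{BGW}; see \cite{Gre,Ito} for other proofs of non-left-orderability. Greene's proof \cite{Gre} is the ancestor of the one given here. It uses a hypothetical left order to direct the edges of a checkerboard graph, and it obtains a contradiction from a source, a sink or a directed cycle.

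\subsection{Main results}

Chainmail links were introduced by Polyak \cite{Pol}. The flat fully augmented chainmail link $L$ of a finite plane graph $G$ has a \emph{vertex loop} for each vertex and an \emph{edge loop} for each edge; the construction is recalled in Section~\ref{sec:link}. We call a Dehn surgery on $L$ \emph{alternating} if
\begin{itemize}
\item every edge loop has a negative rational coefficient,
\item every vertex loop has a nonnegative rational coefficient, and
\item each component of $G$ has a vertex with positive coefficient.
\end{itemize}
Since $L$ is its own mirror image, one could equally reverse all the signs.

Agol \cite[Theorem 4.2]{Ago} showed that integral surgeries of this type are L-spaces. By adapting Greene's argument, he proved non-left-orderability when every edge coefficient is $-1$ and only one vertex coefficient is nonzero \cite[Theorem 5.1]{Ago}. The general case is due to Nie.

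\begin{theorem}[{Nie \cite[Theorem 1.1]{Nie}}]\label{thm:main}
Let $Y$ be the result of an alternating surgery on a flat fully augmented chainmail link. Then neither $\pi_1(Y)$ nor any quotient of it is left-orderable.
\end{theorem}

Nie deduces this from a stronger statement about order detection \cite[Theorem 2.6]{Nie}. We prove that statement in full, as Theorem~\ref{thm:detect} below. No result from the literature is used.

Nie's argument, the only earlier proof that we know of, directs the edges of $G$ acyclically and then inducts over the vertices. The induction carries three assertions, two of which bound the edge meridians by unspecified powers of the vertex meridians. These exponents are tracked through two word computations, and certain vertices of slope zero are treated separately.

We keep the outline of that argument: an induction over the vertices in the order given by the edge longitudes, with one step across an edge and one around a vertex, followed by a reversal of the order. What is new is the assertion being proved. Let the link group act on an ordered set with a base point $t$, and consider the points that are moved up by a vertex meridian. We show that \emph{an adjacent edge meridian keeps every such point on the same side of $t$} (Lemma~\ref{lem:key}). This one assertion replaces all three. Its proof has no exponents to track and no word computations, and the induction treats all vertices alike.

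Section~\ref{sec:detect} expresses order detection in terms of group actions, states Theorem~\ref{thm:detect}, and derives Theorem~\ref{thm:main} from it. Section~\ref{sec:link} describes the link and its group. Section~\ref{sec:proof} proves Theorem~\ref{thm:detect}.

\section{Order detection}\label{sec:detect}

Throughout, groups act on the left, by order-preserving bijections, on a totally ordered set $\Omega$. For $p,q\in\Omega$, let $\sgn(p,q)$ be $-1$, $0$ or $1$ according as $p<q$, $p=q$ or $p>q$. The \emph{sign at $p$} of a group element $g$ is $\sgn(gp,p)$. Positive powers of $g$ have the same sign at $p$ as $g$, and negative powers have the opposite sign. We will twice use the implication
\begin{equation}\label{eq:cross}
\sgn(gp,t)>\sgn(p,t)\quad\Longrightarrow\quad gp>p\ \text{ and }\ gt>t,
\end{equation}
once as written and once with all inequalities reversed. To see it, note that the hypothesis means $p\le t\le gp$ with at least one inequality strict, and that then $gt\ge gp\ge t$ with at least one inequality strict.

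The following is the weak detection of \cite{BC22} and \cite[Definition 2.1]{Nie}, phrased for actions.

\begin{definition}\label{def:detect}
Let $\mu$ and $\lambda$ be commuting group elements. The pair $(\mu,\lambda)$ \emph{weakly detects} the slope $r\in\mathbb R$ at $p\in\Omega$ if the elements $\mu^a\lambda^b$, for $a,b\in\mathbb Z$ with $a>rb$, all have the same sign at $p$.
\end{definition}

This condition is unchanged if we reverse the order of $\Omega$, or invert both $\mu$ and $\lambda$. The pair $(g^{-1}\mu g,g^{-1}\lambda g)$ detects at $p$ the same slopes that $(\mu,\lambda)$ detects at $gp$.

\begin{lemma}\label{lem:slopes}
Let $\mu$ and $\lambda$ commute, and let $t\in\Omega$.
\begin{enumerate}[label=(\alph*)]
\item If $(\mu,\lambda)$ weakly detects a negative slope at $t$, then $\mu$ and $\lambda$ have the same sign at $t$.
\item If it weakly detects a positive slope at $t$, then $\mu$ and $\lambda^{-1}$ have the same sign at $t$.
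\item If it weakly detects a positive slope at $t$, or if $\lambda t=t$, then $\sgn(\lambda p,t)\le\sgn(p,t)$ for every $p$ with $\mu p>p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are instances of the definition. Suppose that (c) fails at $p$. Then $p\le t\le\lambda p$, and $\lambda t>t$ by \eqref{eq:cross}. Hence a slope $r>0$ is weakly detected at $t$. For an integer $N>r$, the element $\mu^N\lambda$ has the sign of $\lambda^{-1}$ at $t$, which is negative. But
\[
\mu^N\lambda t\ \ge\ \mu^N\lambda p\ =\ \lambda\mu^Np\ >\ \lambda p\ \ge\ t.\qedhere
\]
\end{proof}

In the next statement each link component is given a meridian--longitude pair. By the remarks after Definition~\ref{def:detect}, the choice of pairs does not matter.

\begin{theorem}[{Nie \cite[Theorem 2.6]{Nie}}]\label{thm:detect}
Let $L$ be the flat fully augmented chainmail link of a finite plane graph $G$. Let $V_+$ be a set of vertices that meets every component of $G$, and let $v_o\in V_+$. Suppose that $\pi=\pi_1(S^3\setminus L)$ acts on $\Omega$ so that:
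\begin{enumerate}[label=(\alph*)]
\item the pair of each edge loop weakly detects, at every point, some negative slope;
\item the longitude of each vertex outside $V_+$ acts trivially;
\item the pair of each vertex in $V_+\setminus\{v_o\}$ weakly detects, at every point, some positive slope;
\item the pair of $v_o$ weakly detects a positive slope at some point.
\end{enumerate}
Then some point of $\Omega$ is fixed by all of $\pi$.
\end{theorem}

In \cite{Nie} the theorem is stated as the nonexistence of a proper left-invariant total preorder on $\pi$ with four detection properties. To recover that form, let $\Omega$ be the ordered set of equivalence classes of such a preorder. The sign of $h$ at the class of $g$ is the sign of $g^{-1}hg$ in the preorder. Thus weak detection for every conjugate of a pair becomes weak detection at every point, and weak detection for one conjugate becomes weak detection at one point. Strong detection of the slope $0$, which asks that every conjugate of the longitude be equivalent to $1$, becomes (b). The action is transitive, so a global fixed point forces $\Omega$ to be a single point, and the preorder is not proper.

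\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:detect}]
Suppose that $\Omega$ is a nontrivial left-ordered quotient of $\pi_1(Y)$. Then $\pi$ acts on $\Omega$ by left multiplication, with no global fixed point. If a component with pair $(\mu,\lambda)$ has coefficient $c/d$, where $d>0$, then $\mu^c\lambda^d$ acts trivially, so $(\mu^a\lambda^b)^d$ acts as $\mu^{ad-bc}$. Hence the slope $c/d$ is weakly detected at every point. Taking $V_+$ to be the set of vertices with positive coefficient, we contradict Theorem~\ref{thm:detect}.
\end{proof}

\section{The flat fully augmented chainmail link}\label{sec:link}

Write $S^3=B_+\cup_{S^2}B_-$, and view the sphere $S^2$ from the upper ball $B_+$. Let $G\subset S^2$ be a nonempty finite graph. It may be disconnected and may have loops and multiple edges. Thicken its vertices to small disjoint disks $D(v)\subset S^2$. Shorten each edge $e$ slightly to an arc $C(e)$ whose ends lie inside the vertex disks. Let $D(e)$ be a thin vertical disk, symmetric about $S^2$, that meets $S^2$ in $C(e)$; these disks are disjoint. The link $L$ consists of the vertex loops $\partial D(v)$ and the edge loops $\partial D(e)$.

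From now on, $e$ denotes an edge with either of its two directions, and $\bar e$ denotes its reverse. Let $f(e)$ be the face of $G$ on the left of $e$, so that $f(\bar e)$ is the face on its right.

We describe $\pi$ in the manner of the Dehn presentation; compare \cite[Section 3]{Nie}. Removing $S^2$ and the disks $D(e)$ from $S^3\setminus L$ leaves two simply connected chambers, with base points $o_\pm\in B_\pm$. Away from the arcs $C(e)$, the removed set falls into connected walls: the slit vertex disks, the faces, and the two halves of each $D(e)$. Up to homotopy, there is just one path between base points that crosses a given wall once, in a given direction, and meets no other wall. We name these paths as follows:
\begin{itemize}
\item $x_v$ goes from $o_-$ to $o_+$ through $D(v)$;
\item $y_f$ goes from $o_-$ to $o_+$ through the face $f$;
\item $\mu_e$ and $\nu_e$ are the loops at $o_+$ and $o_-$ that cross the upper and the lower half of $D(e)$, respectively, from the right of $e$ to its left.
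\end{itemize}
Paths are composed from left to right. Fix a face $f_*$, and use $y_{f_*}$ to identify the two base points. Then all these paths become elements of $\pi=\pi_1(S^3\setminus L,o_+)$, with $y_{f_*}=1$. By general position, they generate $\pi$.

The vertex loops cut $C(e)$ into three subarcs. A small circle around one of them is null-homotopic and crosses four walls. This gives
\[
\nu_e\,x_v=x_v\,\mu_e\quad\text{for each endpoint $v$ of $e$},\qquad
\nu_e\,y_{f(e)}=y_{f(\bar e)}\,\mu_e .
\]
For a face $f$ incident to a vertex $v$, put $\mu_{v,f}=y_f^{-1}x_v$. Eliminating $\nu_e$, we obtain
\begin{equation}\label{eq:conj}
\mu_e\,\mu_{v,f(e)}\,\mu_e^{-1}=\mu_{v,f(\bar e)}\qquad\text{for each endpoint $v$ of $e$.}
\end{equation}

Next we read off the meridian--longitude pairs. Each component of $L$ bounds one of our disks, so its preferred longitude is the boundary of a parallel copy of that disk.

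If $e$ goes from $v$ to $w$, orient $\partial D(e)$ so that it runs up through $D(v)$ and down through $D(w)$. By the right-hand rule, the positive normal of $D(e)$ points to the left of $e$. So the pair of this edge loop is $(\mu_e,\lambda_e)$, where
\begin{equation}\label{eq:edge}
\lambda_e=x_w^{-1}x_v .
\end{equation}
Reversing $e$ inverts both $\mu_e$ and $\lambda_e$.

For a vertex $v$, let $e_1,\dots,e_k$ be the directed edges leaving $v$, in counterclockwise order. Put $f_i=f(e_i)$ and $f_0=f_k$, so that $f(\bar e_i)=f_{i-1}$. If $k=0$, let $f_0$ be the face surrounding $v$. Orient $\partial D(v)$ counterclockwise. Its positive meridian runs up through $D(v)$, and its push-off into $B_+$ crosses $D(e_1),\dots,D(e_k)$ in turn, from right to left. So its pair is
\begin{equation}\label{eq:vertex}
\mu_v=\mu_{v,f_0},\qquad \lambda_v=\mu_{e_1}\cdots\mu_{e_k}.
\end{equation}

\begin{lemma}\label{lem:gen}
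If $V_+$ meets every component of $G$, then $\pi$ is generated by the elements $\mu_e$ and $\lambda_e$ for all $e$, together with $\mu_v$ for $v\in V_+$.
\end{lemma}

\begin{proof}
Let $H$ be the subgroup that they generate. By \eqref{eq:conj}, if $H$ contains $\mu_{v,f}$ for one face $f$ at $v$, then it does so for all faces at $v$. If $e$ goes from $v$ to $w$, then $\mu_{v,f(e)}=\mu_{w,f(e)}\lambda_e$, so this property passes between neighbors. Hence $H$ contains $y_f^{-1}x_v$ for every incident pair $(v,f)$. The vertex--face incidence graph is connected and $y_{f_*}=1$, so $H$ contains every $x_v$ and $y_f$. It then contains every $\nu_e$ as well.
\end{proof}

\section{Proof of Theorem~\ref{thm:detect}}\label{sec:proof}

Use the pairs of Section~\ref{sec:link}. Let $t$ be a point given by hypothesis (d), and write $s(p)=\sgn(p,t)$. We will show that $\pi$ fixes $t$. Parts (a) and (c) of Lemma~\ref{lem:slopes}, together with \eqref{eq:edge}, give two rules, valid for all $p\in\Omega$.
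\begin{enumerate}
\item[\textbf{E.}] If $e$ goes from $v$ to $w$, then $\sgn(\mu_ep,p)=\sgn(x_vp,x_wp)$.
\item[\textbf{V.}] If $v$ is a vertex and $\mu_vp>p$, then $s(\lambda_vp)\le s(p)$.
\end{enumerate}
For a face $f$ incident to $v$, let
\[
U(v,f)=\{p\in\Omega: x_vp>y_fp\}
\]
be the set of points that $\mu_{v,f}$ moves up. By \eqref{eq:conj},
\begin{equation}\label{eq:transport}
\mu_e\,U(v,f(e))=U(v,f(\bar e))\qquad\text{for each endpoint $v$ of $e$.}
\end{equation}

\begin{lemma}\label{lem:key}
If $v$ is an endpoint of $e$ and $p\in U(v,f(e))$, then $s(\mu_ep)=s(p)$.
\end{lemma}

\begin{proof}
We induct on the finitely many vertices in decreasing order of $x_vt$. So fix $v$, and assume the lemma at every vertex $w$ with $x_wt>x_vt$. By \eqref{eq:transport} we may replace $(e,p)$ with $(\bar e,\mu_ep)$, so it suffices to consider edges leaving $v$.

Let $e$ go from $v$ to $w$. We claim first that
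\begin{equation}\label{eq:mono}
s(\mu_ep)\ge s(p)\qquad\text{for all }p\in U(v,f(e)).
\end{equation}
If this fails at $p$, then $\mu_ep<p$ and $\mu_et<t$, by the reversed form of \eqref{eq:cross}. Rule \textbf{E} gives $x_wp>x_vp$ and $x_wt>x_vt$. The first inequality puts $p$ in $U(w,f(e))$, and the second says that the lemma holds at $w$. So $s(\mu_ep)=s(p)$, a contradiction.

Now go once around $v$, with $e_i$ and $f_i$ as in \eqref{eq:vertex}. By \eqref{eq:transport}, any given point of $U(v,f_i)$ is the term $p_i$ of a sequence $p_0,\dots,p_k$ with $p_j\in U(v,f_j)$ and $p_{j-1}=\mu_{e_j}p_j$. Here $p_0=\lambda_vp_k$, and $\mu_vp_k>p_k$ because $f_k=f_0$. By \eqref{eq:mono} and rule \textbf{V},
\[
s(p_k)\le s(p_{k-1})\le\dots\le s(p_0)\le s(p_k).
\]
All these terms are therefore equal. In particular, $s(\mu_{e_i}p_i)=s(p_i)$.
\end{proof}

Let $e$ be any edge. If $x_vt>y_{f(e)}t$ for an endpoint $v$ of $e$, then Lemma~\ref{lem:key} with $p=t$ gives $\mu_et=t$. The hypotheses of the theorem also hold for the reversed order of $\Omega$, with the same $t$, so the same conclusion follows if $x_vt<y_{f(e)}t$ for an endpoint $v$. In the remaining case $x_vt=y_{f(e)}t$ at both endpoints, and rule \textbf{E} gives $\mu_et=t$.

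Thus every $\mu_e$ fixes $t$. So does every $\lambda_e$, by Lemma~\ref{lem:slopes}(a), and every $\lambda_v$, by \eqref{eq:vertex}. For $v\in V_+$, Lemma~\ref{lem:slopes}(b) now shows that $\mu_v$ fixes $t$. By Lemma~\ref{lem:gen}, the whole group $\pi$ fixes $t$. This proves Theorem~\ref{thm:detect}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
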